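\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathcal R}
\newcommand{\Lo}{\mathcal L}

\title{Exact and Asymptotically Stable Ice Spirals on the Ocean Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the compressible ice--water model of Zong and Ludu in an annulus with open boundaries. We prove that the full nonlinear equations have real solutions with any number of spiral arms: steady ones close to logarithmic spirals of any pitch, and rigidly rotating ones of Archimedean type. Small smooth perturbations of these patterns, with vorticity and without symmetry, stay smooth for all time and decay exponentially. These results follow from a stability theorem for subsonic spiral flows of the two-dimensional barotropic Euler equations, valid when no density wave is trapped on a circle. For the ice model this covers all Mach numbers below $1/2$. A trapped wave in the interior rules out uniform decay for the linearized equations, and the constant $1/2$ is optimal in this sense.
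\end{abstract}

\section{Introduction}

Broken sea ice often gathers into spirals that are tens of kilometers wide and last for days. Similar eddies are seen on ice-free water \cite{munk}. A continuum description of such patterns should answer two questions: whether its equations have spiral solutions, and whether these survive disturbances.

Zong and Ludu \cite{ZL} modeled the mixture of ice and water as a planar compressible fluid. They found Bessel spirals in the linearized equations, proposed a logarithmic spiral with a net radial flow for the nonlinear ones, and examined stability with Arnold's convexity criterion. Their nonlinear spirals are complex valued and satisfy the equations only approximately. The convexity method \cite{HMRW} concerns exact equilibria of a closed system, and it applies only while the perturbed flow is smooth. It neither excludes shocks nor gives decay. Both questions were therefore left without proof.

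The model is the isothermal Euler system, whose axisymmetric spiral flows are classical \cite{CF}. Weng, Xin and Yuan classified them and studied steady perturbations of the transonic ones \cite{WXY}. The closest dynamical result is due to Yu and Zhang \cite{YZ}. They construct stable time-periodic solutions near subsonic spiral flows, for radially symmetric motions in a thin annulus. They allow variable entropy and use other boundary conditions, but the symmetry excludes arms. Guo and Wang \cite{GW} prove stability of inflow problems for one-dimensional systems and for incompressible shear flows. Boundary stabilization of multidimensional hyperbolic systems is obtained in \cite{HT,Yang} under a pointwise interior dissipation condition, which we do not assume.

Here we treat perturbations with vorticity and without symmetry, in an annulus of any width, with inward or outward drift and any ratio of swirl to drift. Theorem \ref{main} shows that small boundary data select one solution, which attracts all nearby flows exponentially. Theorem \ref{spirals} shows that these attractors include logarithmic and Archimedean spirals. To our knowledge this is the first global nonlinear stability theorem for subsonic compressible spiral flows outside radial symmetry.

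Several tools are borrowed. We use Morawetz multipliers \cite{Mor} with boundary damping, as is done for scalar waves in \cite{BLR,Yao}, and the weighted transport estimate used in \cite{GW}. As in \cite{LS}, the potential vorticity is carried at the same regularity as the velocity. The main step is to combine these into an estimate on a swirling flow that loses no derivative and holds up to the trapping threshold.

Section 2 sets up the model, and section 3 finds its linear spirals. Section 4 proves the decay estimates and the role of trapping. Section 5 treats the nonlinear equations, and section 6 proves the two theorems.

\section{Two-phase model with open boundaries}

Let $\Phi$ be the ice fraction. Following \cite{ZL}, the density and pressure are $\rho=\Phi\rho_i+(1-\Phi)\rho_w$ and $P=\Phi P_i+(1-\Phi)P_w$, with constants $\rho_i<\rho_w$ and $P_i<P_w$. The inviscid conservation laws are
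\begin{equation}\label{euler}
\rho_t+\nabla\cdot(\rho\vec v)=0,\qquad
(\rho\vec v)_t+\nabla\cdot(\rho\vec v\otimes\vec v)+\nabla P=0 .
\end{equation}
(The polar equations in \cite{ZL} omit a term $\rho\vec v\,\nabla\cdot\vec v$, which we keep.) For the ice model $c^2=dP/d\rho$ is a positive constant. Sections 4 and 5 and Theorem \ref{main} hold for every smooth law $P(\rho)$ with $c^2>0$.

We work in the annulus $r_0<r<r_1$ and write $\vec v=u\vec e_r+v\vec e_\theta$. The enthalpy $h$, the Bernoulli function $B$ and the potential vorticity $q$ are defined by
$$
\frac{dh}{d\rho}=\frac{c^2}{\rho},\qquad B=h+\frac{u^2+v^2}2,\qquad q=\frac{(rv)_r-u_\theta}{r\rho}.
$$
Greek indices refer to $(x^0,x^1,x^2)=(t,r,\theta)$, and $\dv$, $\curl$ are the flat operators in these three variables. Put
$$
\xi=(-B,u,rv),\qquad w=(1,u,v/r),\qquad J=r\rho w .
$$
Since $h=-\xi_0-\frac12(\xi_1^2+\xi_2^2/r^2)$, both $w$ and $J$ are functions of $(\xi,r)$. Eqs. (\ref{euler}) become
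\begin{equation}\label{sys}
\dv J=0,\qquad \curl\xi=qJ,\qquad w\cdot\partial q=0 .
\end{equation}
The first component of the curl equation defines $q$, and the other two are the momentum equations. The transport equation follows by taking the divergence. The matrix $G^{\alpha\beta}=\partial J^\alpha/\partial\xi_\beta$ is symmetric and invertible, with
$$
G(\zeta,\zeta)=r\rho\bigl(\zeta_1^2+\zeta_2^2/r^2-(w\cdot\zeta)^2/c^2\bigr).
$$

\subsection{Axisymmetric spiral flows}

Our background is a steady irrotational flow $(\bar\rho,U,V)(r)$ satisfying, on $[r_0,r_1]$,
\begin{equation}\label{bg}
r\bar\rho U=Q\ne0,\qquad rV=\Gamma,\qquad \bar B=h(\rho_*),\qquad U^2+V^2<c^2,
\end{equation}
with constants $Q,\Gamma,\rho_*$. Bars denote background values. Completing the square gives
\begin{equation}\label{square}
\bar G(\zeta,\zeta)=\frac{j^2}{a}-b\,z_+z_-,\qquad j=(\bar G\zeta)^1,\qquad z_\pm=\zeta_0+\Omega_\pm\zeta_2,
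\end{equation}
where
$$
a=r\bar\rho\Bigl(1-\frac{U^2}{c^2}\Bigr),\qquad b=\frac{r\bar\rho}{c^2-U^2},\qquad
\Omega_\pm=\frac{V\pm\sqrt{c^2-U^2}}{r}.
$$
Because the flow is subsonic, $\Omega_-<0<\Omega_+$ and the block $(\bar G^{il})_{i,l=1,2}$ is positive definite. Both $(j,\zeta_0,\zeta_2)$ and $(j,z_+,z_-)$ are linear coordinates for $\zeta$. We write $\Lambda=\Omega_+-\Omega_-$.

Critical points of $\Omega_\pm$ are circular rays, known as light rings in the study of draining vortices \cite{DOC}. We exclude them by assuming
\begin{equation}\label{N}
\Omega_+'<0<\Omega_-'\quad\hbox{on }[r_0,r_1].
\end{equation}

\begin{lemma}\label{half}
If $c$ is constant and $U^2+V^2<c^2/4$, then (\ref{N}) holds.
\end{lemma}

\begin{proof}
Take $c=1$ and $x=U^2$. Differentiating (\ref{bg}) gives $rU'/U=-(1+V^2)/(1-x)$, and hence
\begin{equation}\label{S}
r^2\Omega_\pm'=-2V\mp S,\qquad S=\frac{(1-x)^2-x(1+V^2)}{(1-x)^{3/2}} .
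\end{equation}
Since $V^2<\frac14-x$,
$$
(1-x)^{3/2}S\ge1-\tfrac{13}4x+2x^2\ge(1-x)(1-\tfrac52x)\ge(1-x)^{3/2}\sqrt{1-4x}.
$$
Thus $S>2|V|$.
\end{proof}

For the ice model, (\ref{bg}) gives $U^2+V^2=2c^2\ln(\rho_*/\bar\rho)$. If $\bar\rho$ and the rest density $\rho_*$ lie in the physical range $[\rho_i,\rho_w]$, the lemma applies whenever $\rho_i/\rho_w>e^{-1/8}\approx0.883$. This includes the usual value $\rho_i/\rho_w\approx0.9$.

\subsection{Boundary conditions}

Let $\nu=-1$ at $r_0$ and $\nu=1$ at $r_1$. Let $r_{\rm in}$ be the circle on which $\nu Q<0$, and let $\langle\cdot\rangle$ be the mean over that circle. Fix any $\kappa>0$. We impose
\begin{equation}\label{bc}
\begin{aligned}
&\nu(J^1-Q)=\kappa(B-\bar B)+g(t,\theta)&&\hbox{on both circles},\\
&qJ^1=f(t,\theta)-\gamma'(t),\qquad\langle rv\rangle=\Gamma+\gamma(t)&&\hbox{on }r=r_{\rm in},
\end{aligned}
\end{equation}
where $\langle f\rangle=0$. The first condition says that an excess of head pushes more mixture out of the annulus, so waves are partly absorbed. The second prescribes the incoming vorticity flux and the circulation. Since (\ref{sys}) implies $\langle rv\rangle_t=-\langle qJ^1\rangle$, the circulation condition need only hold initially. Prescribing the tangential velocity instead can cause instability, even for incompressible flow \cite{IM}.

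Fix an integer $s\ge5$. The data $d=(g,f,\gamma)$ are smooth, defined for all $t\in\mathbb R$, and measured by
$$
\|d\|=\|g\|_{C^s}+\|f\|_{C^s}+\|\gamma\|_{C^{s+1}} .
$$
Our unknown is $W=(\eta,q)$, where $\eta=\xi-\bar\xi$.

\section{Linearized model}

The linearization of (\ref{sys}) is
\begin{equation}\label{lin}
\dv(\bar G\eta)=0,\qquad\curl\eta=q\bar J,\qquad\bar w\cdot\partial q=0 .
\end{equation}
The corresponding change of density is $-\bar\rho\,\bar w\cdot\eta/c^2$. Ice drifts slowly, so we look for spirals on the backgrounds
\begin{equation}\label{family}
Q=\mu\rho_*,\qquad\Gamma=p\mu,\qquad \rho_i<\rho_*<\rho_w,
\end{equation}
with $p$ fixed and $\mu\neq0$ small, of either sign. By the implicit function theorem $\bar\rho=\rho_*+O(\mu^2)$ is smooth in $(r,\mu)$. Complex notation is used only in linear equations. Fix an integer $m\ge1$.

\subsection{Logarithmic spirals}

Let $p\ne0$ and define
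$$
E=\exp\Bigl[im\Bigl(\theta-\int_{r_0}^r\frac{p\bar\rho}{\rho_*r}\,dr\Bigr)\Bigr].
$$
This function is constant on the streamlines. We set
$$
\eta_0=-\mu^2E,\quad q=-\frac{im\mu^2}{Q}E,\quad(\bar G\eta)^1=Q\psi_\theta,\quad(\bar G\eta)^2=-Q\psi_r,
$$
with $\psi=y(r)e^{im\theta}$. These relations determine $\eta_1,\eta_2$, and they solve all of (\ref{lin}) except the first component of the curl equation. Divided by $\mu$, that component is a regular second order equation for $y$, with coefficients smooth in $(r,\mu)$.

At $\mu=0$ it reads $\triangle\psi=imE$, with $E=(r/r_0)^{-imp}e^{im\theta}$, and it has the solution
$$
\psi=\frac{im\,r^2E}{(2-imp)^2-m^2}.
$$
The denominator is nonzero because $p\ne0$. For small $\mu$ we take the solution with the same Cauchy data at $r_0$. As $\mu\to0$,
$$
-\frac{\bar w\cdot\eta}{\mu^2}\longrightarrow E-\frac{\psi_\theta}{r^2}+\frac{p\psi_r}{r}
=\frac{4-2imp}{(2-imp)^2-m^2}\,E .
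$$
After multiplying by a constant and taking real parts, we have a steady solution of (\ref{lin}) whose ice fraction perturbation is
\begin{equation}\label{linlog}
\Phi^1=\cos\bigl[m\bigl(\theta-p\ln(r/r_0)\bigr)\bigr]+O(\mu)\quad\hbox{in }C^2 .
\end{equation}

\subsection{Archimedean spirals}

Fix $\omega>0$, and take $q=0$ and $\eta=\partial\phi$ with $\phi=y(r)e^{i(m\theta-\omega t)}$. Then (\ref{lin}) is again a regular equation for $y$, smooth in $\mu$. At $\mu=0$ it is Bessel's equation, as in \cite{ZL}, and $-\bar w\cdot\eta=i\omega\phi$. We give $y$ the Cauchy data at $r_0$ of the Hankel function of the first kind $H_m(\omega r/c)$. After normalization this yields a real solution, bounded uniformly in $\mu$, with
\begin{equation}\label{linarch}
\Phi^1={\rm Re}\bigl[H_m(\omega r/c)e^{i(m\theta-\omega t)}\bigr]+O(\mu)\quad\hbox{in }C^2 .
\end{equation}
By the Wronskian identity, $H_m$ has no positive zeros and $(\arg H_m)'(x)=2/(\pi x|H_m|^2)$. This is positive and tends to $1$ as $x\to\infty$. The crests are therefore spirals whose radial spacing tends to $2\pi c/\omega$.

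\section{Time evolution of perturbations}

At a fixed time, $\|\cdot\|_k$ is the $L^2(dr\,d\theta)$ norm of all derivatives in $(t,r,\theta)$ of order at most $k$. Similarly, $|\cdot|_k$ is the $L^2$ norm on the boundary circles of all derivatives in $(t,\theta)$ of order at most $k$. We use the standard bounds
\begin{gather*}
|\zeta|_{k-1}\le C\|\zeta\|_k,\qquad\|\zeta\|_{C^l}\le C\|\zeta\|_{l+2},\\
\|H\zeta\|_k\le C\|H\|_{\max(k,2)}\|\zeta\|_k,\qquad
\|[\partial^I,H]\partial\zeta\|_0\le C\|H\|_s\|\zeta\|_k\quad(|I|\le k\le s).
\end{gather*}
The product bound also holds for $|\cdot|_k$. The letter $T$ denotes a tangential derivative $\partial_t^i\partial_\theta^l$, of order $|T|$. Such derivatives commute with the background coefficients. Time integrals and suprema are taken over an interval $[t_1,t_2]$, and no constant depends on this interval.

\subsection{Density waves}

\begin{lemma}\label{wave}
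Assume (\ref{bg}) and (\ref{N}), and let $1\le k\le s$. There are $\delta,C>0$ with the following property. Let $H$ be a symmetric matrix field with $\sup\|H\|_s\le\delta$. Suppose that $\sup\|\eta\|_{k+1}<\infty$ and
\begin{equation}\label{L}
\dv(\bar G\eta)+H^{\alpha\beta}\partial_\alpha\eta_\beta=F,\qquad\curl\eta=K,
\end{equation}
with $\nu(\bar G\eta)^1+\kappa\eta_0=g$ on both circles and $\langle\eta_2\rangle=\gamma$. Then $\X\le C\Y$, where
\begin{align*}
\X^2&=\sup\|\eta\|_k^2+\int\bigl(\|\eta\|_k^2+|\eta|_k^2\bigr)dt,\\
\Y^2&=\|\eta(t_1)\|_k^2+\int\bigl(\|F\|_k^2+\|K\|_k^2+|g|_k^2+\gamma^2\bigr)dt .
\end{align*}
\end{lemma}

\begin{proof}
Put $\R=\Y^2+\X\Y+\delta\X^2$. In this proof write $G=\bar G+H$. For $\zeta=T\eta$ with $|T|\le k$,
$$
\|\dv(G\zeta)\|_0+\|\curl\zeta\|_0\le C\bigl(\|F\|_k+\|K\|_k+\delta\|\eta\|_k\bigr).
$$
For any vector field $X(r)$ we have the identity
\begin{multline}\label{mult}
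\partial_\alpha\bigl[(G\zeta)^\alpha X\cdot\zeta-\tfrac12X^\alpha G(\zeta,\zeta)\bigr]
=(G\zeta)^\alpha(\partial_\alpha X^\beta)\zeta_\beta-\tfrac12\bigl(\partial_\alpha(X^\alpha G)\bigr)(\zeta,\zeta)\\
+\dv(G\zeta)\,X\cdot\zeta+(G\zeta)^\alpha X^\beta(\partial_\alpha\zeta_\beta-\partial_\beta\zeta_\alpha).
\end{multline}
After integration the last two terms are $O(\R)$. Replacing $G$ by $\bar G$ in the other terms, including the boundary terms, also costs $O(\R)$.

\emph{Step 1: energy and radial derivatives.} Take $X=\partial_t$ and change the sign of (\ref{mult}). The energy density is
\begin{equation}\label{energy}
e(\zeta)=\tfrac12\Bigl(-\bar G^{00}\zeta_0^2+\sum_{i,l=1,2}\bar G^{il}\zeta_i\zeta_l\Bigr),
\end{equation}
which is positive definite. The outward flux is $-\nu j\zeta_0=\kappa\zeta_0^2-\zeta_0Tg$. Hence
$$
\sum_{|T|\le k}\sup\|T\eta\|_0^2+\int|\eta_0|_k^2\,dt\le C\R .
$$
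The curl equation gives $\partial_r\eta_0$ and $\partial_r\eta_2$ in terms of tangential derivatives and $K$. The divergence equation then gives $\partial_r\eta_1$, because $a>0$. Induct on the number of radial derivatives, treating $H\partial\eta$ as a source and absorbing it. This yields
\begin{equation}\label{normal}
\|\eta\|_k\le C\Bigl(\sum_{|T|\le k}\|T\eta\|_0+\|(F,K)\|_{k-1}\Bigr).
\end{equation}
By (\ref{L}), $\|(F,K)(t_1)\|_{k-1}\le C\|\eta(t_1)\|_k$, so integration in time gives $\sup\|(F,K)\|_{k-1}\le C\Y$. Using the boundary condition as well, we obtain
\begin{equation}\label{step1}
\sup\|\eta\|_k^2+\int\bigl(|\eta_0|_k^2+|(\bar G\eta)^1|_k^2\bigr)dt\le C\R .
\end{equation}
In particular, all terms at $t_1$ and $t_2$ in the identities below are $O(\R)$.

\emph{Step 2: lower order terms.} Let $\Lo^2=\sum_{|T|\le k-1}\int\|T\eta\|_0^2\,dt$. We claim that for every $R\ge1$
\begin{equation}\label{low}
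\Lo\le CR^{-1}\X+C_R\R^{1/2}.
\end{equation}
First consider a mode $\zeta(r)e^{i(\tau t+m\theta)}$, with $\tau\in\mathbb R$, $m\in\mathbb Z$ and $|\tau|+|m|\le R$. We show that, with norms in $L^2(r_0,r_1)$,
\begin{equation}\label{ode}
\|\zeta\|\le C_R\Bigl(\|\dv(\bar G\zeta)\|+\|\curl\zeta\|+\sum_{r=r_0,r_1}(|\zeta_0|+|j|)+\mathbf 1_{m=0}|\zeta_2(r_{\rm in})|\Bigr).
\end{equation}
If this fails, there is a sequence with $\|\zeta\|=1$, fixed $m$ and convergent $\tau$, along which the bracket tends to zero. The equations give the radial derivatives of $(j,\zeta_0,\zeta_2)$, so the sequence is bounded in $H^1$. A subsequence converges uniformly to a nonzero solution of the homogeneous system. The limit has $j=\zeta_0=0$ at both ends, and $m\zeta_0=\tau\zeta_2$ throughout.

If $\tau\ne0$ or $m=0$, then also $\zeta_2(r_{\rm in})=0$, and uniqueness for ordinary differential equations gives $\zeta=0$. If $\tau=0$ and $m\ne0$, then $\zeta_0=0$ and $\zeta_1=\phi'$, where $\phi=\zeta_2/(im)$. Testing the divergence equation with the conjugate of $\phi$ gives $\int\sum_{i,l=1,2}\bar G^{il}\zeta_i\zeta_l^*\,dr=0$, so again $\zeta=0$. This proves (\ref{ode}).

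If $t_2-t_1\le2$, then (\ref{low}) follows from (\ref{step1}). Otherwise take a cutoff $\chi(t)$ supported in $(t_1,t_2)$ and equal to $1$ on $[t_1+1,t_2-1]$. Apply the Fourier transform in $(t,\theta)$ to $\chi\eta$. Frequencies above $R$ contribute at most $CR^{-1}\X$ to $\Lo$. For the others use (\ref{ode}) and Plancherel's theorem. Their boundary terms are bounded by (\ref{step1}) and the circulation condition. The terms containing $\chi'$, and the two end intervals, are bounded by (\ref{step1}). This proves (\ref{low}).

\emph{Step 3: a Lagrangian identity.} Put $\R_1=\R+\X\R^{1/2}+\X\Lo$. Let $|T|=k$, and write $T=\partial_\sigma T'$ with $\sigma\in\{0,2\}$. The curl equation gives
\begin{equation}\label{pot}
\zeta_\beta=\partial_\beta\phi+O(|T'K|),\qquad\phi=T'\eta_\sigma .
\end{equation}
For any smooth $n(r)$, therefore,
$$
nG(\zeta,\zeta)=\dv(n\phi\,G\zeta)-\phi\bigl(n'(G\zeta)^1+n\dv(G\zeta)\bigr)+O(|\zeta||T'K|).
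$$
On the circles, $j$ is bounded by (\ref{step1}) and $\phi$ by $\X$. Integration gives
\begin{equation}\label{lag}
\Bigl|\iiint n\,\bar G(\zeta,\zeta)\Bigr|\le C\R_1 .
\end{equation}

\emph{Step 4: the highest derivatives.} Take $X^\alpha=2\ell(r)\bar G^{1\alpha}$ in (\ref{mult}). By (\ref{square}), the radial flux is
\begin{equation}\label{flux}
\ell\,(j^2+ab\,z_+z_-).
\end{equation}
The first two terms on the right of (\ref{mult}) become $\ell'j^2+\partial_r(\ell ab\,z_+z_-)$, where $\partial_r$ acts only on the coefficients. Now $\zeta_2=(z_+-z_-)/\Lambda$ and $ab\,z_+z_-=j^2-a\bar G(\zeta,\zeta)$. With $n=(\ell ab\Lambda)'/(ab\Lambda)$, this expression therefore equals
\begin{equation}\label{bulk}
(\ell'+n)j^2+\frac{\ell ab}{\Lambda}\bigl(\Omega_-'z_+^2-\Omega_+'z_-^2\bigr)-na\,\bar G(\zeta,\zeta).
\end{equation}
Choose $\ell=e^{Nr}$ with $N$ so large that $\ell'+n>0$. By (\ref{N}), the first two terms of (\ref{bulk}) form a positive definite form in $\zeta$. The last term is controlled by (\ref{lag}).

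It remains to bound the flux (\ref{flux}), which has an unfavorable sign on the inner circle. Suppose first that $T=\partial_tT'$. Then (\ref{pot}) gives $\zeta_2=\partial_\theta T'\eta_0+O(|T'K|)$. So (\ref{step1}) and the trace inequality bound all three of $j,\zeta_0,\zeta_2$ on both circles. We conclude that $\int\|\zeta\|_0^2\,dt\le C\R_1$.

The only other case is $T=\partial_\theta^k$. Here $\zeta_0=\partial_t\partial_\theta^{k-1}\eta_2+O(|\partial_\theta^{k-1}K|)$ has just been estimated. Since $\zeta_1^2+\zeta_2^2\le C\bar G(\zeta,\zeta)+C'\zeta_0^2$, the bound (\ref{lag}) with $n=1$ estimates the remaining components. With (\ref{normal}) and $\Lo\le C\X$, we obtain $\int\|\eta\|_k^2\,dt\le C\R_1$.

\emph{Step 5: boundary values.} Use the same multiplier for every $|T|\le k$, now with $\ell=1$ on one circle and $\ell=0$ on the other. By Step 4, the integral of (\ref{flux}) over the first circle is $O(\R_1)$. Its coefficient of $\zeta_2^2$ is $ab\,\Omega_+\Omega_-<0$, and $j,\zeta_0$ are bounded by (\ref{step1}). Hence $\int|\eta|_k^2\,dt\le C\R_1$.

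Altogether $\X^2\le C\R_1$. Insert (\ref{low}) and fix $R$ large, to get $\X^2\le C\R$. Taking $\delta$ small then gives $\X\le C\Y$.
\end{proof}

\subsection{Vorticity}

\begin{lemma}\label{transport}
Let $1\le k\le s$. There are $\delta,C>0$ with the following property. Suppose that $w^0=1$, $\sup\|w-\bar w\|_s\le\delta$ and $\sup\|q\|_{k+1}<\infty$. If $w\cdot\partial q=F$, and $q=q_{\rm in}$ on $r=r_{\rm in}$, then
$$
\sup\|q\|_k^2+\int\|q\|_k^2\,dt\le C\Bigl(\|q(t_1)\|_k^2+\int\bigl(\|F\|_k^2+|q_{\rm in}|_k^2\bigr)dt\Bigr).
$$
\end{lemma}

\begin{proof}
With $\ell=\exp(-Nr\,{\rm sgn}\,Q)$ and $|T|\le k$,
$$
\dv\bigl(\ell w(Tq)^2\bigr)=\ell\,(\dv w-N|w^1|)(Tq)^2+2\ell\,Tq\,\bigl(TF-[T,w-\bar w]\cdot\partial q\bigr).
$$
Since $|U|$ is bounded below, we can fix $N$ so that $\dv w-N|w^1|\le-1$. The outflow circle contributes with a favorable sign. Solving the equation for $q_r$ gives the analogue of (\ref{normal}), and $\sup\|F\|_{k-1}$ is bounded as in Step 1. The commutator is at most $C\delta\|q\|_k$ in $L^2$, and is absorbed for small $\delta$.
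\end{proof}

\subsection{Trapped waves}

Trapped rays are a classical obstacle to uniform decay \cite{Ral}. The following version shows why (\ref{N}) is needed.

\begin{proposition}\label{trap}
Assume (\ref{bg}), and suppose that $\Omega_+'$ or $\Omega_-'$ vanishes at some $r_*\in(r_0,r_1)$. Then for no $k\ge0$ and $C,\lambda>0$ do all solutions of (\ref{lin}), with the homogeneous linearized boundary conditions, satisfy $\|W(t)\|_k\le Ce^{-\lambda t}\|W(0)\|_k$.
\end{proposition}

\begin{proof}
We treat $\Omega_-$; the other case is the same. For $Y\in C_c^\infty(\mathbb R)$, real $\tau$ and large $m$, put $x=\sqrt m\,(r-r_*)$, $\omega=m\Omega_-(r_*)+\tau$ and
$$
\phi=Y(x)\exp\Bigl[i(m\theta-\omega t)-i\int^r\frac{m\bar G^{12}-\omega\bar G^{10}}{a}\,dr\Bigr].
$$
By (\ref{square}), $\dv(\bar G\partial\phi)$ is the exponential factor times
$$
\partial_r(a\partial_rY)+b(\omega-m\Omega_+)(\omega-m\Omega_-)Y
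=m\bigl[aY_{xx}+b\Lambda(\tfrac12\Omega_-''x^2-\tau)Y\bigr]+O(\sqrt m).
$$
On the right the coefficients are frozen at $r_*$. A Schr\"odinger operator with a real quadratic potential is essentially self-adjoint on $C_c^\infty$ \cite{RS}, so it has a real approximate eigenvalue. We can thus choose $\tau$ and $Y$ so that the bracket is arbitrarily small relative to $Y$ in $L^2$. Since $\|\partial\phi\|_0\ge m\|\phi\|_0$, the ratio $\|\dv(\bar G\partial\phi)\|_0/\|\partial\phi\|_0$ is then arbitrarily small for large $m$.

The function $\partial\phi$ has constant energy (\ref{energy}) and vanishes near the boundary. Fix any $t_*>0$. By the energy identity of Step 1, we can arrange that the exact irrotational solution with the same initial value keeps half of its energy at time $t_*$. This solution has angular dependence $e^{im\theta}$, so $\|\eta(t_*)\|_k\ge m^k\|\eta(t_*)\|_0$. For large $m$ we also have $\|\eta(0)\|_k\le Cm^k\|\eta(0)\|_0$, with $C$ independent of $t_*$. This excludes uniform decay.
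\end{proof}

In (\ref{S}), $S\to1$ as $U\to0$. So there is a trapped ray whenever $|V|$ crosses $c/2$ inside the annulus and the drift is weak. The constant in Lemma \ref{half} cannot be increased.

\section{The nonlinear equations}

\subsection{Local solutions}

We use the following standard result \cite{RM,Gues,BS}. Consider a smooth quasilinear symmetric hyperbolic system in a smooth bounded domain. Assume that the boundary is noncharacteristic and that the boundary conditions are linear and maximal strictly dissipative. Then smooth data, compatible to all orders, give a unique smooth local solution. It persists as long as its $C^1$ norm is bounded and its values stay in a compact set on which these hypotheses hold.

The conditions (\ref{bc}) involve the vorticity, so a reduction is needed. Treat $q$ as an independent unknown and put $Z=\curl\xi-qJ$. Let $X=(1,\epsilon y(r),0)$, where $y$ is smooth, $y=\nu$ on the boundary, and $\epsilon>0$ is small and fixed. Consider
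\begin{equation}\label{red}
(\dv J)\,X+G\,(X\times Z)=0,\qquad w\cdot\partial q=0 .
\end{equation}
The principal part of the first equation is $-A^\alpha\partial_\alpha\xi$, where $A^\alpha$ is the symmetric matrix defined by
$$
A^\alpha(\zeta,\zeta)=X^\alpha G(\zeta,\zeta)-2(G\zeta)^\alpha X\cdot\zeta .
$$
At the background, $A^0=2e+O(\epsilon)$ is positive definite, and on each circle
$$
\nu A^1(\zeta,\zeta)=-2\nu j\zeta_0+\epsilon\bigl[-b\,\Omega_+\Omega_-\zeta_2^2+O\bigl((|j|+|\zeta_0|)|\zeta|\bigr)\bigr].
$$
For small $\epsilon$ this form is positive definite on the plane $\nu j=-\kappa\zeta_0$. It is negative at $\nu j=\zeta_0=1$, $\zeta_2=0$. Hence it is nondegenerate, and the plane is a maximal positive subspace. The equation for $q$ needs one condition at the inflow and none at the outflow.

In the unknowns $(\xi_0,J^1,\xi_2,qJ^1)$, the two pointwise conditions in (\ref{bc}) are linear with constant coefficients. This change of unknowns is valid near the background, since $a>0$ and $Q\ne0$. All the properties above persist for nearby states, so the local theory applies to (\ref{red}).

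To recover (\ref{sys}), multiply the first equation of (\ref{red}) by $X^{\mathsf T}G^{-1}$. This gives $G^{-1}(X,X)\dv J=0$. The factor is nonzero, since at $\epsilon=0$ it equals $\det(G^{il})_{i,l=1,2}/\det G$. Thus $\dv J=0$ and $Z=Z^0X$. Also $\dv Z=-\dv(qJ)=0$, that is,
$$
\partial_tZ^0+\partial_r(\epsilon yZ^0)=0 .
$$
This transport equation is outgoing on both circles. If $q$ is initially the potential vorticity, then $Z^0$ vanishes initially, and hence for all time.

\subsection{Nonlinear estimates}

Let $W$ solve (\ref{sys}) and (\ref{bc}), with $\sup\|W\|_s\le\delta$ and $\|d\|\le\delta$. Then $\eta$ solves (\ref{L}) with
$$
H=G(\bar\xi+\eta)-\bar G,\qquad K=qJ,\qquad F=F(\eta,r).
$$
Here $F$ is smooth, contains no derivatives of $\eta$, and vanishes to second order at $\eta=0$. The boundary datum in Lemma \ref{wave} is $g-\nu N(\eta)$, where $N=J^1-Q-(\bar G\eta)^1$ also vanishes to second order. In Lemma \ref{transport} the source is zero and $q_{\rm in}=(f-\gamma')/J^1$.

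The product and trace inequalities give
\begin{equation}\label{nl}
\begin{gathered}
\|H\|_s\le C\delta,\qquad\|F\|_s\le C\delta\|\eta\|_s,\qquad\|K\|_s\le C\|q\|_s,\\
|N|_s\le C\delta|\eta|_s,\qquad|q_{\rm in}|_s\le C\|d\|+C\delta|\eta|_s .
\end{gathered}
\end{equation}
Suppose $W$ is smooth. Apply both lemmas with $k=s$, and insert the estimate for $q$ into that for $\eta$. The feedback of $\eta$ on $q$ carries a factor $\delta$, and is absorbed. Thus $y(t)=\|W(t)\|_s$ satisfies, with $D=\|d\|$ and for all $t_1<t_2$,
\begin{equation}\label{int}
y(t_2)^2+\int_{t_1}^{t_2}y^2\,dt\le C_1\bigl(y(t_1)^2+(t_2-t_1)D^2\bigr).
\end{equation}

This inequality implies exponential decay up to the forcing. Indeed, put $L=4C_1^2$. Some $t'\in[t_1,t_1+L]$ has $y(t')^2\le C_1(y(t_1)^2/L+D^2)$. Applying (\ref{int}) from $t'$ gives $y(t_1+L)^2\le\frac14y(t_1)^2+CD^2$. By iteration there is $\lambda>0$ with
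\begin{equation}\label{apriori}
\|W(t_2)\|_s\le Ce^{-\lambda(t_2-t_1)}\|W(t_1)\|_s+C\|d\| .
\end{equation}

Now let $W$ and $\tilde W$ be two solutions with the same data, both bounded by $\delta$ in $\|\cdot\|_s$. They need not be smooth. The difference $\eta-\tilde\eta$ solves (\ref{L}) with the matrix $H(\eta)$ and the sources
$$
F(\eta)-F(\tilde\eta)-\bigl(H(\eta)-H(\tilde\eta)\bigr)\partial\tilde\eta,\qquad
(q-\tilde q)J+\tilde q\,(J-\tilde J).
$$
Also $w\cdot\partial(q-\tilde q)=-(w-\tilde w)\cdot\partial\tilde q$. Apart from $(q-\tilde q)J$, each of these terms is at most $C\delta\|\eta-\tilde\eta\|_{s-1}$ in $\|\cdot\|_{s-1}$. The boundary sources are at most $C\delta|\eta-\tilde\eta|_{s-1}$ in $|\cdot|_{s-1}$. The lemmas with $k=s-1$ therefore give (\ref{int}) for the difference, with $D=0$. Hence
\begin{equation}\label{diff}
\|(W-\tilde W)(t_2)\|_{s-1}\le Ce^{-\lambda(t_2-t_1)}\|(W-\tilde W)(t_1)\|_{s-1}.
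\end{equation}

\section{Nonlinear stability}

We call initial data admissible if they are smooth, $q$ is their potential vorticity, and they satisfy (\ref{bc}) and its time derivatives at $t=0$. Initial time derivatives are computed from the equations. Thus $\|W(0)\|_s$ is small when the perturbations of density, velocity and vorticity are small in $H^s$.

\begin{theorem}\label{main}
Let the background satisfy (\ref{bg}) and (\ref{N}), and let $\kappa>0$. There are $\delta_0,\lambda,C_0,C>0$ such that the following holds whenever $\|d\|\le\delta_0$.

(a) Eqs. (\ref{euler}) and (\ref{bc}) have a classical solution $W_*$, defined for all $t\in\mathbb R$, with $\sup_t\|W_*\|_s\le C_0\|d\|$. It is the only solution on $\mathbb R$ with $\sup_t\|W\|_s\le2C_0\delta_0$.

(b) If $d$ is invariant under a shift of $(t,\theta)$, so is $W_*$. In particular, steady, time-periodic and rigidly rotating data give solutions of the same kind.

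(c) Admissible data with $\|W(0)\|_s\le2C_0\delta_0$ give a unique smooth solution for all $t\ge0$, and
$$
\|W(t)-W_*(t)\|_{s-1}\le Ce^{-\lambda t}\|W(0)-W_*(0)\|_{s-1}.
$$
\end{theorem}

\begin{proof}
If the initial and boundary data are small enough, (\ref{apriori}) improves the assumption $\|W\|_s\le\delta$ to $\|W\|_s\le\delta/2$. By continuity and the local theory, the solution is global and smooth.

Take a smooth $\chi$ with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Let $W_n$ be the solution with data $\chi(t+n)d$ that vanishes for $t\le-n$. By (\ref{apriori}), $\|W_n\|_s\le C_0\|d\|$. For $n'>n$ and $t\ge1-n$, (\ref{diff}) gives
$$
\|(W_{n'}-W_n)(t)\|_{s-1}\le Ce^{-\lambda(t+n)}.
$$
So $W_n$ converges in $\|\cdot\|_{s-1}$, locally uniformly in time, to a classical solution $W_*$. The bound in $\|\cdot\|_s$ passes to the limit by weak compactness. Uniqueness follows from (\ref{diff}) with $t_1\to-\infty$, and it implies (b). Part (c) is (\ref{diff}) with $\tilde W=W_*$.
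\end{proof}

The states $W_n(0)$, and their small perturbations supported inside the annulus, are examples of admissible data. A perturbation that changes the circulation is covered by adding a constant to $\gamma$.

We now return to the ice model. Let $\bar\Phi(r)$ and $\Phi_*$ be the ice fractions corresponding to $\bar\rho(r)$ and $\rho_*$.

\begin{theorem}\label{spirals}
Fix the annulus, $\kappa>0$, $\rho_*\in(\rho_i,\rho_w)$, $p\ne0$, $\omega>0$ and an integer $m\ge1$. For every small $\mu\ne0$ in (\ref{family}) there are boundary data for which (\ref{euler}), (\ref{bc}) have the following real solutions, with $0<\Phi<1$.

(a) For every $\varepsilon>0$ that is small in terms of $\mu$, a steady solution with
$$
\Phi=\bar\Phi(r)+\varepsilon\Bigl\{\cos\bigl[m\bigl(\theta-p\ln(r/r_0)\bigr)\bigr]+O(\mu)+O_\mu(\varepsilon)\Bigr\}.
$$

(b) A solution rotating rigidly with angular speed $\omega/m$, with
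$$
\Phi=\Phi_*+\varepsilon_0|\mu|\Bigl\{{\rm Re}\bigl[H_m(\omega r/c)e^{i(m\theta-\omega t)}\bigr]+O(\mu)\Bigr\},
$$
where $\varepsilon_0>0$ does not depend on $\mu$.

The errors are measured in $C^2$. In both cases $\Phi$ has exactly $m$ maxima on every circle. They lie on $m$ curves that are $C^1$-close to the spirals $\theta=p\ln r+{\rm const}$ in (a), and $m\theta=\omega t-\arg H_m(\omega r/c)+{\rm const}$ in (b). Each solution attracts exponentially, as in Theorem \ref{main}(c), all admissible data in a $\|\cdot\|_s$-neighborhood of it.
\end{theorem}

\begin{proof}
Condition (\ref{N}) holds by Lemma \ref{half}. Let $W^1=(\eta^1,q^1)$ be one of the two linear solutions of section 3. We take the data
$$
g=\varepsilon\bigl(\nu(\bar G\eta^1)^1+\kappa\eta^1_0\bigr),\qquad f=\varepsilon Qq^1|_{r=r_{\rm in}},\qquad\gamma=0 .
$$
For small $\varepsilon$, Theorem \ref{main} gives a stable solution $W_*=O(\varepsilon)$, which is steady or rigidly rotating.

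The difference $W_*-\varepsilon W^1$ solves the linearized problem with sources that are $O(\varepsilon^2)$ in $\|\cdot\|_{s-1}$ and $|\cdot|_{s-1}$. Lemmas \ref{wave} and \ref{transport}, with $H=0$ and $w=\bar w$, give (\ref{int}) for this difference, with $D=O(\varepsilon^2)$. Iterating and letting $t_1\to-\infty$, we find
\begin{equation}\label{exp}
\sup_t\|W_*-\varepsilon W^1\|_{s-1}\le C\varepsilon^2 .
\end{equation}
Together with (\ref{linlog}) this proves the expansion in (a).

For (b) we must reach $\varepsilon=\varepsilon_0|\mu|$, so we follow the dependence on $\mu$. The proof of Lemma \ref{wave} does not use $Q\ne0$, and (\ref{N}) holds at $\mu=0$, where $\Omega_\pm=\pm c/r$. The difference between $\bar G$ and its value at $\mu=0$ can be put into $H,F,g$ and absorbed. Hence Lemma \ref{wave} is uniform for small $\mu$, as are the first four bounds in (\ref{nl}).

In this case $f=\gamma=0$, and we can avoid Lemma \ref{transport}. Suppose that $\|\eta\|_s\le\delta$ and $|u-U|\le|U|/2$. The local theory applies in this range, with $q$ itself as the fourth unknown. The inflow circle is noncharacteristic and $q=0$ on it, so all derivatives of $q$ vanish there. Differentiating the transport equation then gives $\|q(t)\|_k\le Ce^{Ct}\|q(0)\|_k$ for $k\le s$. Moreover $q\equiv0$ after the transit time $t_\mu=2(r_1-r_0)/\min|U|$.

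Treating $K=qJ$ as a known source in Lemma \ref{wave}, and iterating as before, we obtain
$$
\|\eta(t)\|_s\le C\bigl(\|\eta(0)\|_s+\|d\|\bigr)+C_\mu\|q(0)\|_s,
$$
with $C$ independent of $\mu$. Since $|U|\ge|\mu|/C$, both assumptions are propagated if $\|\eta(0)\|_s+\|d\|\le\delta'|\mu|$ and $\|q(0)\|_s$ is small in terms of $\mu$. Here $\delta'$ is independent of $\mu$.

The solutions $W_n$ are irrotational, so the construction of $W_*$ and the estimate (\ref{exp}) use only Lemma \ref{wave}. They hold with uniform constants for $\varepsilon=\varepsilon_0|\mu|$, if $\varepsilon_0$ is small. The expansion in (b) follows from (\ref{linarch}) and $\bar\Phi=\Phi_*+O(\mu^2)$. For a nearby solution, Lemma \ref{wave} shows that $\|W-W_*\|_{s-1}$ grows by at most a factor $C_\mu$ before $t_\mu$. Afterwards both flows are irrotational, and it decays exponentially.

Finally, in both cases the leading pattern has a nonvanishing amplitude and exactly $m$ nondegenerate maxima on each circle. The implicit function theorem, applied to $\Phi_\theta=0$, gives the statement about the crests.
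\end{proof}

\section{Conclusions}

With open boundaries, the ice--water model of \cite{ZL} has exact spiral solutions with any number of arms, and they are asymptotically stable for the full nonlinear equations. Logarithmic arms form when the drift winds up incoming vorticity. Archimedean arms are density waves sent out from the core. The decay that protects both kinds comes from the transport of vorticity out of the annulus and the absorption of density waves at its edges. For the ice model, the underlying theorem covers every background below Mach number $1/2$, and above this value trapped waves can prevent uniform linear decay.

The results have definite limits. The spirals are constructed on slow backgrounds and have small amplitude, and our constants are not explicit. The Archimedean pattern dominates the radial variation of $\Phi$, whereas the logarithmic one is a small modulation of it. The conditions (\ref{bc}) are a modeling choice that is not made in \cite{ZL}. The arms are also sustained from the boundary: by Theorem \ref{main}, every small swirl becomes circular when the data are axisymmetric. Under these boundary conditions and (\ref{N}), a self-sustained spiral would therefore need finite amplitude, or forces that the model omits.

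\end{document}
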